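\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SF}{\mathbb S}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title{Slice-Polynomial Functions and Sums of Four Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altavilla and Sarfatti showed, by means of twistor lifts, that a generic quaternion has a fixed total number of pre-images under a slice-polynomial function $P$, its companion $P^\vee$ and its real extension $P_\R$. We give a short proof without twistor theory. The three functions are given by one formula, their pre-images correspond to the roots of a sum of four squares, and two partial derivatives show that these roots are generically simple. We also describe the non-generic values, and we recover the twistor discriminant locus of the cubic scroll $X_0X_3^2+X_1^2X_2=0$, with an explicit parameterisation, from Vi\`ete's formulas.
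\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and motivation}

Among the slice regular functions of Gentili and Struppa~\cite{GS}, those defined only outside the real axis can behave quite differently from quaternionic polynomials, even when they are polynomial on every half-plane bounded by $\R$. Altavilla and Sarfatti~\cite{AS} named such functions \emph{slice-polynomial} and found that they still have a degree, provided that two auxiliary functions take part in the count of pre-images. The purpose of this note is to obtain their theorem directly from the definitions. Throughout, statements quoted from~\cite{AS}, and their numbers, are those of the arXiv version.

\subsection{The twistor degree}
A slice-polynomial function $P:\HH\setminus\R\to\HH$ comes with a \emph{companion} $P^\vee:\HH\setminus\R\to\HH$, an \emph{extension} $P_\R:\SF\times\R\to\HH$, where $\SF$ is the sphere of imaginary units, and an integer called its \emph{twistor degree}. All of these are defined in Section~\ref{sec:stem}. The main result is the following~\cite[Theorem 1.4]{AS}.

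\begin{theorem}\label{main}
Let $P$ be a slice-polynomial function of twistor degree $d$ which is not slice-constant. There is a real algebraic set $Z\subsetneq\HH$ such that, for every $q\in\HH\setminus Z$,
\[
\#P^{-1}(q)+\#(P^\vee)^{-1}(q)+\#P_\R^{-1}(q)=d,
\]
each pre-image being counted once.
\end{theorem}

The proof in~\cite{AS} starts from the twistor lift of~\cite{GSS,A}, which is defined on one half of the Segre quadric in $\mathbb{CP}^3$. A second lift is constructed on the other half, and a third one on the common boundary, after a blow-up of the real line. The lifts of $P$, $P^\vee$ and $P_\R$ are then glued and intersected with the twistor fibres. The outcome is a determinant $D_q$, whose roots are listed with multiplicity.

None of these constructions is needed here. On the upper half-plane the stem function of $P$ is a polynomial
\[
F=F_1+\imath F_2=f_0+f_1i+f_2j+f_3k,\qquad f_m\in\C[z].
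\]
The expression $F_1(z)+IF_2(z)$ gives $P$, $P^\vee$ or $P_\R$ according as $z$ lies above, below or on the real axis. The equation $F_1(z)+IF_2(z)=q$ is linear in $I$, and it has a solution in $\SF$ exactly when
\[
\sum_{m=0}^3\bigl(f_m(z)-x_m\bigr)^2=0,\qquad q=x_0+x_1i+x_2j+x_3k.
\]
Finally, a repeated factor of the left-hand side, as a polynomial in all five variables, would divide both $x_0-f_0(z)$ and $x_1-f_1(z)$. Hence the roots are distinct for generic $q$. This last point, which turns a count with multiplicities into a count of points, is not discussed in~\cite{AS}.

\subsection{Relation with earlier work}
The polynomial $D_q$ and the idea of joining the three functions into one map are due to Altavilla and Sarfatti: our map is the twistor projection of their extended lift. Finding quaternionic zeros through a norm polynomial goes back to Niven~\cite{N}. In the language of stem functions the criterion is due to Ghiloni and Perotti~\cite[Theorem 17]{GP}, who later used it to describe the fibres of slice regular functions~\cite[Section 5]{GP2}. Its form as a sum of four squares appears in Mongodi~\cite[Theorem 3.3]{M}, and the short verification which we repeat in Lemma~\ref{unit} is in Bisi and Winkelmann~\cite[Proposition 2.1]{BW} and in Ren and Zhao~\cite[Lemma 2.1]{RZ}. What we add is the direct description of $P^\vee$ and $P_\R$ by the polynomial $F$, which lets this criterion replace the three lifts, together with the argument for simple roots. The only outside tools are the complex Fundamental Theorem of Algebra, unique factorisation and the resultant.

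The geometric application in~\cite{AS} also admits a short proof. Let $\pi:\mathbb{CP}^3\to\SF^4=\HH\cup\{\infty\}$ be the twistor fibration and let
\[
\mathcal C=\{X_0X_3^2+X_1^2X_2=0\}\subset\mathbb{CP}^3 .
\]
The \emph{discriminant locus} $\Disc(\mathcal C)$ is the set of points whose fibre does not meet $\mathcal C$ in exactly three points (see~\cite{AB} for general results on such loci). Write $\C_i=\R+i\R$ and $\hat\C_i=\C_i\cup\{\infty\}$. We obtain~\cite[Theorem 1.6]{AS} in the following explicit form.

\begin{theorem}\label{scroll}
For $\zeta\in\C_i$ with $\zeta^3=-1$, let $\Sigma_{0,\zeta}$ and $\Sigma_{\infty,\zeta}$ be the closures in $\SF^4$ of the sets of points
\begin{equation}\label{handles}
\frac{3r^2}{2r+1}\,\zeta+\frac{|r-1|\sqrt{2r^3}}{2r+1}\,e^{i\theta}j,\qquad\theta\in\R,
\end{equation}
with $0<r<1$ and with $r>1$, respectively. Then
\[
\Disc(\mathcal C)=\hat\C_i\cup\bigcup_{\zeta^3=-1}\bigl(\Sigma_{0,\zeta}\cup\Sigma_{\infty,\zeta}\bigr).
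\]
This is a $2$-sphere with six handles, each pinched to the sphere at the two points that label it. The fibres over $0$, $\infty$ and the three points $\zeta$ lie in $\mathcal C$. Every other fibre over $\Disc(\mathcal C)$ meets $\mathcal C$ in exactly two points.
\end{theorem}

Section~\ref{sec:stem} contains the definitions and expresses them in terms of $F$. In Section~\ref{sec:count} we prove Theorem~\ref{main} and then, as a complement, treat the non-generic values, for which some statements of~\cite{AS} need a correction. Section~\ref{sec:scroll}, which can be read on its own, proves Theorem~\ref{scroll}.

\section{Slice-polynomial functions and their stems}\label{sec:stem}

Let $\SF=\{I\in\HH:|I|=1,\ \RRe I=0\}$. Let $\C=\R+\imath\R$, with open upper and lower half-planes $\C^\pm$, and let $\HH_\C=\HH+\imath\HH$, where $\imath$ commutes with all quaternions. We always write $z=\alpha+\imath\beta$.

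We use the formalism of~\cite{GP}, as~\cite{AS} does. A \emph{stem function} is a map $S=S_1+\imath S_2:\C\setminus\R\to\HH_\C$ with $S_1(\bar z)=S_1(z)$ and $S_2(\bar z)=-S_2(z)$. It induces on $\HH\setminus\R$ the function
\[
\alpha+I\beta\mapsto S_1(z)+IS_2(z)\qquad(I\in\SF,\ \beta\ne0),
\]
which in turn determines $S$. This function is \emph{slice regular} if $S$ is holomorphic, and \emph{slice-constant} if $S$ is locally constant. The $*$-product is induced by the pointwise product of stems. A quaternionic polynomial $Q(p)=\sum p^na_n$ has stem $Q(z)=\sum z^na_n$. For $J\in\SF$ put $e_\pm=(1\mp\imath J)/2$, and let $\ell^J_\pm$ be the function whose stem equals $e_\pm$ on $\C^+$ and $e_\mp$ on $\C^-$.

\begin{definition}[\cite{AS}]\label{def}
A \emph{slice-polynomial function} is a function $P=P_+*\ell_+^J+P_-*\ell_-^J$, where $P_\pm$ are quaternionic polynomials. Its \emph{companion} and its \emph{extension} are
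\[
P^\vee=P_-*\ell^J_++P_+*\ell^J_-,\qquad P_\R(I,\alpha)=\lim_{\beta\to0^+}P(\alpha+I\beta).
\]
For $v$ in the upper half of $\C_i$, write $P(v)=g(v)+h(v)j$ and $P(\bar v)=\overline{\hat g(v)}+\overline{\hat h(v)}j$, with $g,h,\hat g,\hat h$ valued in $\C_i$. The \emph{twistor degree} of $P$ is the largest degree of the polynomials
\begin{equation}\label{det}
D_q=(g-q_1)(\hat g-\bar q_1)+(h-q_2)(\hat h-\bar q_2),\qquad q=q_1+q_2j,\quad q_1,q_2\in\C_i .
\end{equation}
\end{definition}

Given such a $P$, consider on the whole of $\C$ the polynomial
\[
F(z)=P_+(z)e_++P_-(z)e_-.
\]
Write $F=F_1+\imath F_2=f_0+f_1i+f_2j+f_3k$, with $F_1,F_2$ valued in $\HH$ and $f_m\in\C[z]$, and define
\[
\Phi:\SF\times\C\to\HH,\qquad\Phi(I,z)=F_1(z)+IF_2(z).
\]

\begin{lemma}\label{stem}
The function $P$ is slice-constant if and only if $F$ is constant, and
\begin{equation}\label{three}
\Phi(I,\alpha+\imath\beta)=
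\begin{cases}
P(\alpha+I\beta)&\text{if }\beta>0,\\
P_\R(I,\alpha)&\text{if }\beta=0,\\
P^\vee(\alpha+I\beta)&\text{if }\beta<0.
\end{cases}
\end{equation}
Moreover, for $q=x_0+x_1i+x_2j+x_3k$, and under the isomorphism $\C\simeq\C_i$ sending $\imath$ to $i$,
\begin{equation}\label{squares}
D_q(z)=\sum_{m=0}^3\bigl(f_m(z)-x_m\bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The stem of $P$ on $\C^+$ is $P_+e_++P_-e_-=F$, and the stem of $P^\vee$ on $\C^-$ is $P_-e_-+P_+e_+=F$. This gives the first assertion and~\eqref{three}, the case $\beta=0$ by continuity. Taking $I=\pm i$ and $\beta>0$ in~\eqref{three}, we read off
\begin{equation}\label{split}
g=f_0+if_1,\qquad\hat g=f_0-if_1,\qquad h=f_2+if_3,\qquad\hat h=f_2-if_3 .
\end{equation}
Since $q_1=x_0+ix_1$ and $q_2=x_2+ix_3$, substitution in~\eqref{det} gives~\eqref{squares}.
\end{proof}

\begin{remark}\label{all}
As $a+\imath b=(a+bJ)e_++(a-bJ)e_-$ for $a,b\in\HH$, every $F\in\HH_\C[z]$ arises in this way from every $J$. By~\eqref{three}, Definition~\ref{def} therefore does not depend on $J$. It also covers the definition used in the introduction of~\cite{AS}. Indeed~\eqref{split} holds on $\C^+$ for the components of any stem, so a slice regular function which is polynomial on each half-plane $\{\alpha+I\beta:\beta>0\}$ has a polynomial stem on $\C^+$.
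\end{remark}

\section{Counting the pre-images}\label{sec:count}

For $w=w_0+w_1i+w_2j+w_3k\in\HH_\C$, with $w_m\in\C$, put $N(w)=\sum w_m^2$. Thus $D_q(z)=N(F(z)-q)$. We begin with the known criterion mentioned in the introduction.

\begin{lemma}\label{unit}
Let $w=a+\imath b\ne0$, with $a,b\in\HH$. If $N(w)\neq0$, the equation $a+Ib=0$ has no solution $I\in\SF$. If $N(w)=0$, it has exactly one, namely $I=-ab^{-1}$.
\end{lemma}

\begin{proof}
We have $N(w)=|a|^2-|b|^2+2\imath\RRe(a\bar b)$. If $b=0$, then $N(w)\ne0$ and there is no solution. Otherwise the only candidate is $-ab^{-1}=-a\bar b/|b|^2$, which lies in $\SF$ exactly when $|a|=|b|$ and $\RRe(a\bar b)=0$.
\end{proof}

Let $x=(x_0,\dots,x_3)$. Recall that the resultant $\Res_z(A,B)\in\C[x]$ of two non-zero polynomials $A,B\in\C[x,z]$ is the zero polynomial only if they share a factor of positive degree in $z$. At a point $x$ where neither the resultant nor the leading coefficients vanish, $A(x,\cdot)$ and $B(x,\cdot)$ have no common root (see~\cite[Chapter I]{W}).

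\begin{proof}[Proof of Theorem~\ref{main}]
A non-real quaternion can be written as $\alpha+I\beta$ in exactly one way with $\beta>0$ and in exactly one way with $\beta<0$. By~\eqref{three}, the sum to be computed is therefore $\#\Phi^{-1}(q)$.

Regard~\eqref{squares} as a polynomial $D\in\C[x,z]$, so that
\begin{equation}\label{grad}
\partial D/\partial x_m=2\bigl(x_m-f_m(z)\bigr).
\end{equation}
Some $f_m$ is not constant, so $D$ has positive degree in $z$. Let $c\in\C[x]$ be its leading coefficient and let $\rho=\Res_z(D,\partial_zD)$.

We claim that $\rho\ne0$. Otherwise $D=EH$, where $E$ is irreducible, has positive degree in $z$ and divides $\partial_zD=H\partial_zE+E\partial_zH$. Since $\partial_zE$ is non-zero and has lower degree than $E$, it follows that $E$ divides $H$. Then $E^2$ divides $D$, and by~\eqref{grad} $E$ divides both $x_0-f_0(z)$ and $x_1-f_1(z)$. This is impossible, because these two polynomials are irreducible and not proportional.

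A non-zero complex polynomial cannot vanish on all of $\R^4$. Hence $\deg_zD=\max_q\deg D_q=d$, and $Z=\{x\in\R^4:|c(x)\rho(x)|^2=0\}$ is a proper real algebraic subset of $\HH$. For $q\notin Z$ the polynomial $D_q$ has $d$ roots, all simple. In particular $F(z)\ne q$ for all $z$, since by~\eqref{squares} a solution of $F(z)=q$ would be a multiple root. By Lemma~\ref{unit}, applied to $w=F(z)-q$, the set $\Phi^{-1}(q)$ has one point over each root of $D_q$ and no other point.
\end{proof}

\begin{remark}
Expanding $D=N(F)-2\sum x_mf_m+\sum x_m^2$ gives the closed formula $d=\max\{\deg F,\deg N(F)\}$.
\end{remark}

\subsection{Non-generic values}
The same two lemmas describe the pre-images of every quaternion, and so give the three cases of~\cite[Corollary 4.2]{AS}, amended as explained in Example~\ref{ex}. Let $\mathbb J$ be the complex structure on $\HH\setminus\R$ which acts at $\alpha+I\beta$, $\beta>0$, as left multiplication by $I$.

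\begin{prop}\label{special}
Let $P$ be a slice-polynomial function which is not slice-constant, and let $q\in\HH$.
\begin{enumerate}
\item Suppose that $F(\alpha+\imath\beta)=q$. On the sphere $\alpha+\SF\beta$ we have $P\equiv q$ if $\beta>0$, and $P^\vee\equiv q$ if $\beta<0$. If $\beta=0$, then $P_\R(\cdot,\alpha)\equiv q$, and both $P$ and $P^\vee$ tend to $q$ at $\alpha$.
\item If $D_q\equiv0$, then each of $P^{-1}(q)$ and $(P^\vee)^{-1}(q)$ contains a complex curve of $(\HH\setminus\R,\mathbb J)$ biholomorphic to $\C^+$.
\item If $D_q\not\equiv0$ and $q\notin F(\C)$, then the pre-images of $q$ under $P$, $P^\vee$ and $P_\R$ correspond bijectively to the roots of $D_q$ in $\C^+$, $\C^-$ and $\R$, respectively. Counted with the multiplicities of these roots, they are $\deg D_q$ in all.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from~\eqref{three} and the bound $|\Phi(I,z)-q|\le|F_1(z)-q|+|F_2(z)|$. Part (3) follows from~\eqref{three} and Lemma~\ref{unit}.

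For (2), write $F-q=\delta G$, where $\delta\in\C[z]$ is a greatest common divisor of the four polynomials $f_m-x_m$. Then $G=G_1+\imath G_2$ never vanishes and $N(G)\equiv0$. By Lemma~\ref{unit}, $I=-G_1G_2^{-1}$ is a smooth map $\C\to\SF$ with $G_1+IG_2=0$. The real-linear map $a+\imath b\mapsto a+Ib$ turns multiplication by $\imath$ into left multiplication by $I$. It therefore kills $\delta G$ as well as $G$, that is, $\Phi(I(z),z)=q$.

As in~\cite[Section 5]{GP2}, we differentiate $G_1+IG_2=0$ and use $\partial_\beta G=\imath\partial_\alpha G$ to get $(\partial_\beta I)G_2=I(\partial_\alpha I)G_2$. Hence $\psi(z)=\alpha+I(z)\beta$ satisfies $\partial_\beta\psi=I\partial_\alpha\psi$. It parameterises a graph in $\HH\setminus\R\simeq\SF\times\C^\pm$, so it embeds $\C^+$ holomorphically and $\C^-$ antiholomorphically. The required curves are $\psi(\C^+)$ and $\psi(\C^-)$.
\end{proof}

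We deduce a Fundamental Theorem of Algebra. The last step of the proof is that of~\cite[Lemma 4.1]{RZ}.

\begin{cor}\label{fta}
If the slice-polynomial function $P$ is not slice-constant, the quaternions omitted by all of $P$, $P^\vee$ and $P_\R$ are those $q$ for which $D_q$ is a non-zero constant. They lie in a real affine $2$-plane.
\end{cor}

\begin{proof}
By Proposition~\ref{special}, $q$ is attained exactly when $D_q$ has a root. The coefficients of $z,\dots,z^d$ in $D$ are affine in $x$, so the points $q$ with $D_q$ constant form a real affine subspace, possibly empty. Suppose that it contains a hyperplane. Applying one Euclidean motion to both $(x_m)$ and $(f_m)$, we may take this hyperplane to be $x_0=0$. Then $f_1,f_2,f_3$ and $\sum f_m^2$ are constant, hence so is $f_0$, a contradiction.
\end{proof}

\begin{example}\label{ex}
For $P(p)=p*\ell_+^i$ we have $g(v)=v$ and $\hat g=h=\hat h=0$, so $D_q(v)=|q|^2-\bar q_1v$. The omitted values form the punctured plane $\C_ij\setminus\{0\}$. Thus the exception in Corollary~\ref{fta}, which is absent from~\cite[Theorem 1.5]{AS}, cannot be removed. For the same reason $\deg D_q$ cannot be replaced by $d$ in Proposition~\ref{special}(3).

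Next take $F(z)=z-\imath$, as Remark~\ref{all} allows. For $\beta>0$ we get $P(\alpha+I\beta)=\alpha+I(\beta-1)$ and $P^\vee(\alpha+I\beta)=\alpha+I(\beta+1)$. So $P$ vanishes on $\SF$ while $P^\vee$ is not constant there. In Proposition~\ref{special}(1) one therefore cannot assert, as in~\cite[Corollary 4.2]{AS}, that both functions are constant on the sphere.
\end{example}

\section{The cubic scroll and its discriminant locus}\label{sec:scroll}

The twistor fibration is $\pi[X_0,X_1,X_2,X_3]=(X_0+X_1j)^{-1}(X_2+X_3j)$, with coordinates in $\C_i$. Its fibre over $\infty$ is $X_0=X_1=0$, and its fibre over $q=q_1+q_2j$ is
\[
X_2=X_0q_1-X_1\bar q_2,\qquad X_3=X_0q_2+X_1\bar q_1 .
\]
The cubic polynomial $T$ below is the one studied in~\cite[Section 5]{AS}, where its discriminant is expanded and the resulting real equations are analysed case by case. We use the double root as a parameter instead.

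\begin{proof}[Proof of Theorem~\ref{scroll}]
The fibre over $\infty$ lies in $\mathcal C$. If $q_2=0$, the equation of $\mathcal C$ restricts on the fibre to $(\bar q_1^2+q_1)X_0X_1^2=0$. This gives the whole fibre if $q_1=0$ or $q_1^3=-1$, and two points otherwise.

Now let $q_2\ne0$. The point of the fibre with $X_1=0$ is not on $\mathcal C$, so we set $X_1=1$ and take $v=X_3$ as a coordinate on the fibre. Then $X_0=(v-\bar q_1)/q_2$, and the equation of $\mathcal C$ becomes
\[
T(v):=(v-\bar q_1)(v^2+q_1)-|q_2|^2=v^3-\bar q_1v^2+q_1v-|q|^2=0 .
\]
Thus $q\in\Disc(\mathcal C)$ exactly when the roots of $T$ have the form $v,v,w$, that is,
\begin{equation}\label{viete}
2v+w=\bar q_1,\qquad v^2+2vw=q_1,\qquad v^2w=|q|^2 .
\end{equation}
The third equation gives $v\neq0$ and $w=t\bar v^2$ with $t>0$. Comparing the second with the conjugate of the first, and multiplying by $v$, we obtain
\[
(1-t)\,v^3=2|v|^2\bigl(1-t|v|^2\bigr).
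\]
If $t=1$, then $|v|=|w|=|q|=1$ and $|q_1|=|2v+w|\ge1$, contrary to $q_2\neq0$. So $v^3$ is real. For $\omega^3=1$, the substitution $(v,w,q_1)\mapsto(\omega v,\omega w,\bar\omega q_1)$ preserves~\eqref{viete}, and we may use it to make $v$ real. Then $w>0$ and $q_1$ is real. For real $v$ and $q_1$, the conditions $T'(v)=T(v)=0$ are equivalent to
\[
q_1=\frac{3v^2}{2v-1},\qquad|q_2|^2=(v-q_1)(v^2+q_1)=-\frac{2v^3(v+1)^2}{(2v-1)^2}.
\]
The last expression is positive exactly when $v=-r$ with $r>0$ and $r\neq1$. Undoing the rotation, we find that the points of $\Disc(\mathcal C)$ with $q_2\ne0$ are precisely those in~\eqref{handles}. Since $v<0<w$, their fibres meet $\mathcal C$ in exactly two points.

Finally, $r\mapsto3r^2/(2r+1)$ is an increasing homeomorphism of $[0,\infty]$ which fixes $0$, $1$ and $\infty$, while the coefficient of $e^{i\theta}j$ in~\eqref{handles} vanishes just at $r=0$ and $r=1$. Hence~\eqref{handles} describes six disjoint open cylinders outside $\hat\C_i$, whose ends shrink to $0$, $\zeta$ and $\infty$ as $r$ tends to $0$, $1$ and $\infty$. These are the six handles.
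\end{proof}

\end{document}
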